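\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Harm}{\mathscr{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dl}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\ibar}{\bar\imath}
\newcommand{\jbar}{\bar\jmath}
\newcommand{\sbar}{\bar s}
\newcommand{\vbar}{\bar v}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Higher direct images with a complete twist]{Curvature of higher direct images with a Poincar\'e type or complete twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32L10, 32G05, 32Q45}
\keywords{$L^2$-metric, higher direct images, complete K\"ahler metric, log forms}

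\begin{abstract}
Let $\LL$ be a hermitian line bundle on a holomorphic family of $n$-dimensional manifolds whose curvature makes the family relatively complete. We compute the curvature of the bundles of $\LL$-valued $L^2$-harmonic $(p,n-p)$-forms when the geodesic curvature and the Kodaira-Spencer forms are bounded. No compactification, model asymptotics or bounded geometry is needed. For Poincar\'e type metrics this gives the curvature of $R^{n-p}f_*(\Omega^p_{\X/S}(\log\DD)\otimes\LL)$ for every $p$, the case $p=n$ being a theorem of Naumann. We deduce that the base of an effectively parameterized family of log-canonically polarized pairs is Kobayashi hyperbolic. An example shows that the bound on the geodesic curvature cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\X\to S$ be a family of compact complex manifolds of dimension $n$, let $\DD$ be a relative snc divisor, and let $\LL$ be a line bundle whose curvature restricts to Poincar\'e type K\"ahler metrics on the open fibers. Naumann \cite{Na20} proved that Berndtsson's curvature formula \cite{Be11} remains valid for $f_*(K_{\X/S}\otimes\DD\otimes\LL)$. We extend his theorem in two directions. First, we treat all the sheaves $R^{n-p}f_*(\Omega^p_{\X/S}(\log\DD)\otimes\LL)$. Second, we replace the Poincar\'e asymptotics by completeness and a bound on the two tensors that occur in the formula. For $p=n$ nothing else is assumed. For $p<n$ we also need the usual constancy of the cohomology, or a spectral gap. As an application we obtain a Schwarz lemma for the Weil-Petersson metric of log-canonically polarized pairs.

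For compact fibers and smooth metrics the formula is due to Schumacher \cite{Sch12} in the canonically polarized case, and to Naumann \cite{Na21} and Berndtsson-P\u{a}un-Wang \cite{BPW22} in general; see also \cite{CS24}. Singular metrics have been studied for twists of $K_{\X/S}$. For generalized analytic singularities, Cao-Guenancia-P\u{a}un \cite{CGP22} express the curvature of the zeroth direct image through representatives built from an auxiliary Poincar\'e metric, and in the relatively big case they bound it below by the geodesic curvature term. Watanabe \cite{Wat26} treats $R^qf_*(K_{\X/S}\otimes\LL\otimes\mathcal J(h))$ for analytic singularities. These two papers allow the curvature to degenerate along the fibers, which we do not. Their formulas concern neither $\Omega^p$ with $p<n$ nor metrics without a prescribed singularity type. Families of smoothly bounded pseudoconvex domains are studied in \cite{Wan15,Up23}.

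\section{Differential geometric setup and statement of results}

Let $f:\X'\to S$ be a surjective holomorphic submersion, not necessarily proper, with fibers $X'_s$ of dimension $n\ge1$. Let $(\LL,h)$ be a smooth hermitian holomorphic line bundle on $\X'$ whose curvature $\omega=\mi\Theta$ restricts to K\"ahler forms $\omega_s$ on the fibers. Given coordinates $s^1,\dots,s^m$ on $S$, the \emph{horizontal lift} $v_i$ is the $(1,0)$-lift of $\dl/\dl s^i$ that is $\omega$-orthogonal to the fibers. The \emph{Kodaira-Spencer forms} and the \emph{geodesic curvature} are
$$
A_i=\dbar v_i|_{X'_s}=A^\alpha_{i\bar\beta}\,\dl_\alpha\, d\bar z^\beta,\qquad \varphi_{i\jbar}=\Theta(v_i,\vbar_j).
$$
We write $A_i\cup$ for the derivation $A^\alpha_{i\bar\beta}\,d\bar z^\beta\wedge\iota_{\dl_\alpha}$ of forms and $A_{\ibar}\cup$ for its conjugate. For $\xi\in\C^m$ we put $A_\xi=\xi^iA_i$, and likewise for other tensors.

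\begin{definition}
The family is \emph{bounded} if the following holds locally over $S$.
\begin{itemize}
\item[(B1)] There is a smooth function $\rho\ge0$ on $\X'$ such that the map $(f,\rho)$ is proper and the functions $|d(\rho|_{X'_s})|_{\omega_s}$ and $v_i(\rho)$ are bounded on $\X'$.
\item[(B2)] The functions $\varphi_{i\jbar}$ and $|A_i|_{\omega_s}$ are bounded on $\X'$.
\end{itemize}
\end{definition}

Condition (B1) is a relative form of completeness, and it makes each $\omega_s$ complete. Fix $p+q=n$. On $\LL$-valued $n$-forms on a fiber the Laplacians $\Box_\dl$ and $\Box_{\dbar}$ agree, and we write $\Box$ for both. Let $\Harm_s$ be the space of $L^2$-harmonic $\LL$-valued $(p,q)$-forms on $X'_s$. We say that \emph{condition (G)} holds in each of the following cases:
\begin{itemize}
\item[(a)] $q=0$;
\item[(b)] the unreduced $L^2$-Dolbeault groups $H^{p,q}_{(2)}(X'_s,\LL)$ have finite and constant dimension;
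\item[(c)] locally on $S$ there is $\delta>0$ such that $\Box$ has no spectrum in $(0,\delta)$ on $(p,q)$-forms.
\end{itemize}

\begin{definition}\label{def:hol}
Let $\Psi$ be a smooth $\dbar$-closed $(0,q)$-form on $\X'$ with values in $\Omega^p_{\X'/S}\otimes\LL$. Suppose that the fiberwise $L^2$-norms of $\Psi$ and of the contractions $\iota_{\vbar_j}\Psi$ are locally bounded on $S$. The family $\psi=(\psi_s)$ of harmonic projections of $\Psi|_{X'_s}$ is called a \emph{holomorphic section} of $\Harm$.
\end{definition}

For $q=0$ this is just a holomorphic section of $K_{\X'/S}\otimes\LL$ with locally bounded fiberwise norm. Our main theorem reads as follows.

\begin{theorem}\label{main}
Consider a bounded family that satisfies (G). For holomorphic sections $\psi,\psi'$ of $\Harm$ the function $\ip{\psi}{\psi'}$ is of class $C^1$. For $\xi\in\C^m$ there are forms $(D_\xi\psi)_s\in\Harm_s$ such that
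\begin{equation}\label{eq:main}
\dl_\xi\ip{\psi}{\psi'}=\ip{D_\xi\psi}{\psi'},\qquad
\dl_\xi\dl_{\bar\xi}\|\psi\|^2=\|D_\xi\psi\|^2-R_{\xi\bar\xi}(\psi,\psi),
\end{equation}
the latter in the sense of distributions. Here
\begin{equation}\label{eq:R}
\begin{aligned}
R_{i\jbar}(\psi,\psi')={}&\int_{X'_s}\varphi_{i\jbar}\,(\psi\cdot\overline{\psi'})\,dV\\
&+\ip{(\Box+1)^{-1}(A_i\cup\psi)}{A_j\cup\psi'}\\
&+\ip{(\Box-1)^{-1}(A_{\jbar}\cup\psi)}{A_{\ibar}\cup\psi'}
\end{aligned}
\end{equation}
is a continuous function on $S$. In particular, if holomorphic sections $\psi^1,\dots,\psi^r$ form a basis of every $\Harm_s$, then $R_{i\jbar}(\psi^k,\psi^l)$ is the curvature tensor of the $L^2$-metric.
\end{theorem}

The last term of \eqref{eq:R} is defined by the spectral theorem. It is part of the assertion that the spectral measure of $A_{\jbar}\cup\psi$ has no mass on $(0,1]$ and that $(\lambda-1)^{-1}$ is integrable for it. The term vanishes if $q=0$.

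Next let $f:\X\to S$ be a proper submersion with connected fibers, $\DD=\sum\DD_\nu$ a relative snc divisor, $\X'=\X\setminus\DD$, and $\LL$ a line bundle on $\X$ with a smooth metric $h_0$. Let $\sigma_\nu$ define $\DD_\nu$, and choose smooth norms with $\ell_\nu:=-\log\|\sigma_\nu\|^2>1$. We call a smooth metric $h$ on $\LL|_{\X'}$ \emph{of Poincar\'e type} if the following holds locally over $S$.
\begin{itemize}
\item[(P1)] $h=e^{-u}h_0\prod\|\sigma_\nu\|^{2\tau_\nu}\ell_\nu^{b_\nu}$ with $u$ bounded. For each $\nu$, either $0<\tau_\nu<1$, or $\tau_\nu=1$ and $b_\nu>1$.
\item[(P2)] For some $C$ the form $\omega+C\,\mi\dl\dbar|s|^2$ is positive on $\X'$. In coordinates $(z,s)$ with $\DD=\{z^1\cdots z^k=0\}$ it is quasi-isometric to
$$
\sum_{\nu\le k}\frac{|dz^\nu|^2}{|z^\nu|^2\log^2|z^\nu|}+\sum_{\nu>k}|dz^\nu|^2+|ds|^2 .
$$
\item[(P3)] The forms $A_i$ are bounded.
\end{itemize}
The metrics of \cite{Na20} have $(\tau_\nu,b_\nu)=(1,2)$, and they satisfy (P2) and (P3) by \cite[\S3.5]{Na20}.

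\begin{theorem}\label{log}
Let $h$ be of Poincar\'e type and $0\le p\le n$. Assume that the dimension of $H^{n-p}(X_s,\Omega^p_{X_s}(\log D_s)\otimes\LL)$ is constant. Then
$$
E^p:=R^{n-p}f_*\big(\Omega^p_{\X/S}(\log\DD)\otimes\LL\big)
$$
is a vector bundle with fibers $\Harm_s$, and the curvature of its $L^2$-metric is given by \eqref{eq:R}. The metric is $C^\infty$ if each derivative of $u$ with respect to $s$ and quasi-coordinates is bounded.
\end{theorem}

For $p=n$ and the metrics of \cite{Na20} this is the formula of \cite[Theorem 1]{Na20}. Let $\kappa_\xi:E^p_s\to E^{p-1}_s$ be the cup product with the logarithmic Kodaira-Spencer class of $\xi$. Here $E^p_s$ denotes, for every $p$, the cohomology group of the fiber.

\begin{corollary}\label{cor}
In the situation of Theorem \ref{log},
\begin{equation}\label{eq:higgs}
R_{\xi\bar\xi}(\psi,\psi)\ge\int_{X'_s}\varphi_{\xi\bar\xi}\,|\psi|^2dV+\|\kappa_\xi\psi\|^2-\|\kappa_\xi^*\psi\|^2 .
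\end{equation}
If $\omega$ is (semi-)positive on $\X'$, then $E^n$ is Nakano (semi-)positive, and every quotient bundle of $E^p$ in which the images of all $\kappa_\xi$ vanish is Griffiths (semi-)positive.
\end{corollary}

For $\DD=\emptyset$ the last statement is the dual form of \cite[Theorem 1.1]{BPW22}. The following application uses \eqref{eq:higgs} for all $p\geq1$ together.

\begin{theorem}\label{hyp}
Let $(\X,\DD)\to S$ be a family as above with $K_{X_s}+D_s$ ample, over a connected complex manifold. Let $\mathrm{Vol}$ be the K\"ahler-Einstein volume of the open fibers. Every holomorphic map $g$ from the unit disc to $S$ satisfies
$$
\|g'(t)\|^2_{WP}\le\frac{2n^2\,\mathrm{Vol}}{(1-|t|^2)^2}.
$$
If the family is effectively parameterized, then $S$ is Kobayashi hyperbolic.
\end{theorem}

For $\DD=\emptyset$ the hyperbolicity is a theorem of To-Yeung \cite{TY15}. For pairs over quasi-projective bases, hyperbolicity properties were obtained by Hodge theory in \cite{WW18,SZ23}.

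The proof in \cite{Na20} differentiates holomorphic forms twice and checks integrability from their pole orders. We have no such control on our harmonic forms, and no bounds on derivatives of $A_i$ or $\varphi_{i\jbar}$. Instead we identify the fibers symplectically, as is done in geometric quantization (cf.\ \cite{FU07}). Then $\Harm_s$ becomes the intersection of a fixed space of closed forms with the moving space of $(p,q)$-forms, and its variation is governed by bounded operators. The second derivative of the metric is read off from means over small circles.

\section{Preparations}

\subsection{$L^2$-integrable logarithmic forms}
Consider one fiber $(X,D)$ of a family with a metric of Poincar\'e type. The following Dolbeault lemma goes back to Zucker \cite{Zu79} and Fujiki \cite{Fu92}. We recall the argument to cover the exponents in (P1).

\begin{proposition}\label{dolb}
The inclusion of the smooth Dolbeault complex into the $L^2$-complex induces isomorphisms $H^q(X,\Omega^p_X(\log D)\otimes\LL)\cong H^{p,q}_{(2)}(X',\LL)$.
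\end{proposition}

\begin{proof}
Smooth functions on $X$ have bounded differential, so the $L^2$-complex consists of fine sheaves on $X$. We show that it resolves $\Omega^p_X(\log D)\otimes\LL$. Up to quasi-isometry the standard local frame of this bundle is orthogonal, with squared norms $\prod|z^\nu|^{2\tau_\nu}\ell_\nu^{c_\nu}$, where $c_\nu\in\{b_\nu,b_\nu+2\}$. So it suffices to treat scalar forms with such a weight.

In one variable $z=e^{-t+\mi\vartheta}$, $t\ge t_0\geq1$, the squared norms of a function $F$ and of a form $g\,d\bar z/\bar z$ are
$$
\int|F|^2e^{-2\tau t}t^{c-2}\,dt\,d\vartheta\qquad\text{and}\qquad\int|g|^2e^{-2\tau t}t^{c}\,dt\,d\vartheta .
$$
By (P1), $z^k$ is square integrable exactly when $k\ge0$. Laurent expansion now identifies the kernel in degree $0$. Smooth logarithmic forms are square integrable because $\tau>0$.

On the $k$-th Fourier mode, multiplied by $e^{-\tau t}$, the $\dbar$-equation takes the form $U'+(k+\tau)U=G$. We need a solution with $\int|U|^2t^{c-2}\le C\int|G|^2t^c$. If $k+\tau\ne0$, convolve with the decaying one-sided exponential kernel. Young's inequality and $(t/t')^{c/2}\le(1+|t-t'|)^{|c|/2}$ give the estimate uniformly in $k$. If $k+\tau=0$, then $c>1$ and the estimate is Hardy's inequality. So in each variable $z^j$ of a punctured polydisc the minimal solution operator $K_j$ is bounded. It satisfies $K_j\dl_{\bar z^j}=1-\Pi_j$, where $\Pi_j$ is the Bergman projection.

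Let $\alpha=d\bar z^j\wedge\alpha'+\alpha''$ be a closed $L^2$-form, where $\alpha',\alpha''$ involve only $d\bar z^1,\dots,d\bar z^{j-1}$. Its coefficients are holomorphic in the later variables, and $\dbar_{<j}\alpha'=\dl_{\bar z^j}\alpha''$. Pairing with test functions in the variables other than $z^j$ gives $\alpha-\dbar K_j\alpha'=\Pi_j\alpha''$. This is a closed $L^2$-form without $d\bar z^j$, and descending induction on $j$ proves exactness.
\end{proof}

\subsection{Hodge theory on complete fibers}
Fix a complete fiber, and let $d=\dl+\dbar$ be the Chern connection on its $\LL$-valued forms. We have
\begin{equation}\label{eq:BKN}
d^2=-\mi\,\omega_s\wedge,\qquad\Box_{\dbar}=\Box_\dl+(k-n)\quad\text{on $k$-forms}.
\end{equation}
For a primitive $n$-form $\alpha$ the K\"ahler identities \cite[Ch.~VII]{De12} give
\begin{equation}\label{eq:prim}
d\alpha=\mi\,\omega_s\wedge(\dbar^*-\dl^*)\alpha .
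\end{equation}
They also show that the projection onto primitive forms commutes with $\Box$.

We use the following standard consequences of completeness \cite{Ch73}, \cite[Ch.~3]{MM07}. All powers of the Laplacians are essentially self-adjoint on smooth forms with compact support. Let $W^r$, $r\in\mathbb Z$, be the completion of these forms for the norm $\|(1+\Box_{\dbar})^{r/2}\cdot\|$. The operators $\dl,\dbar,\dl^*,\dbar^*$, taken in the sense of currents, are bounded from $W^r$ to $W^{r-1}$. Bounded Borel functions of $\Box_{\dbar}$ commute with $\dbar$ and $\dbar^*$, and those of $\Box_\dl$ commute with $\dl$ and $\dl^*$.

Let $V$ be the space of all $\LL$-valued $L^2$-forms of degree $n$. Let $\pi$ be the projection onto type $(p,q)$, and let $P$ be the orthogonal projection onto $\Harm=\Harm_s$. Put
$$
Z=\{\alpha\in V: d\alpha=0\},\qquad Q(\alpha,\beta)=(-1)^q\,\mi^{n^2}\int(\alpha\wedge\bar\beta)_h .
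$$
The form $Q$ is hermitian, and $\|\alpha\|=\sup_{\|\beta\|=1}|Q(\alpha,\beta)|$. By the Hodge-Riemann relations,
\begin{equation}\label{eq:HR}
Q(\alpha,\beta)=(-1)^{p-r}\ip{\alpha}{\beta}\quad\text{if $\beta$ is primitive of type $(r,n-r)$}.
\end{equation}
Every $\alpha\in Z$ is primitive by \eqref{eq:BKN}. Since $\omega_s\wedge$ is injective on $(n-1)$-forms, \eqref{eq:prim} shows that its components $\alpha_r$ of type $(r,n-r)$ satisfy
\begin{equation}\label{eq:Z}
\dbar\alpha_r=-\dl\alpha_{r-1},\qquad\dbar^*\alpha_r=\dl^*\alpha_{r+1}.
\end{equation}
Together with $\Box_\dl=\Box_{\dbar}$ this gives $\Harm=Z\cap\operatorname{Im}\pi$, as in \cite[Lemma 2.3]{BPW22}. By \eqref{eq:HR}, $P$ is self-adjoint for $Q$.

\begin{lemma}\label{gap}
If $\Box$ has no spectrum in $(0,\delta)$ on $(p,q)$-forms, then
$$
\|\alpha-P\alpha\|^2\le(2+\delta^{-1})\,\|\alpha-\pi\alpha\|^2\qquad\text{for all }\alpha\in Z .
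$$
\end{lemma}

\begin{proof}
The spectral theorem and \eqref{eq:Z} give
$$
\frac{\delta}{1+\delta}\|\alpha_p-P\alpha\|^2\le\|\dbar\alpha_p\|_{W^{-1}}^2+\|\dbar^*\alpha_p\|_{W^{-1}}^2=\|\dl\alpha_{p-1}\|_{W^{-1}}^2+\|\dl^*\alpha_{p+1}\|_{W^{-1}}^2 .
$$
In degrees $n\pm1$ we have $1+\Box_{\dbar}\ge\Box_\dl$. So the right side is at most $\|\alpha_{p-1}\|^2+\|\alpha_{p+1}\|^2\le\|\alpha-\pi\alpha\|^2$. Finally, $\|\alpha-P\alpha\|^2=\|\alpha-\pi\alpha\|^2+\|\alpha_p-P\alpha\|^2$.
\end{proof}

The next lemma adapts \cite[Proposition 2.4]{BPW22} to continuous spectrum and to forms that are merely square integrable.

\begin{lemma}\label{spec}
Let $\alpha+\beta\in Z$, with $\alpha$ of type $(r,n-r)$ and $\beta$ of type $(r-1,n-r+1)$. Let $\alpha^\perp,\beta^\perp$ be their parts orthogonal to $\ker\Box$. Then the spectral measure $m_\alpha$ of $\alpha$ vanishes on $(0,1]$, the function $(\lambda-1)^{-1}$ is $m_\alpha$-integrable, and
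$$
\|\alpha^\perp\|^2-\|\beta\|^2=-\ip{(\Box+1)^{-1}\beta}{\beta},\qquad
\|\beta^\perp\|^2-\|\alpha\|^2=\ip{(\Box-1)^{-1}\alpha}{\alpha}.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:Z} we have $\dbar^*\alpha=0$, $\dl^*\beta=0$ and $\dbar\alpha=-\dl\beta$. For a bounded Borel function $g\geq 0$ with compact support, \eqref{eq:BKN} gives
$$
\int\lambda g(\lambda)\,dm_\alpha=\ip{g(\Box_{\dbar})\dbar\alpha}{\dbar\alpha}=\ip{g(\Box_\dl+1)\dl\beta}{\dl\beta}=\int\lambda g(\lambda+1)\,dm_\beta .
$$
By monotone convergence the outer terms agree for all Borel functions $g\ge0$. The choice $g=1_{(0,1]}$ gives $m_\alpha((0,1])=0$. The choices $g=\lambda^{-1}1_{(0,\infty)}$ and $g=(\lambda-1)^{-1}1_{(1,\infty)}$ give
$$
\|\alpha^\perp\|^2=\int\frac{\lambda}{\lambda+1}\,dm_\beta,\qquad\int\frac{\lambda}{\lambda-1}\,dm_\alpha=\|\beta^\perp\|^2<\infty .
$$
These are the remaining assertions.
\end{proof}

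\subsection{Lie derivatives and horizontal transport}\label{transport}
Consider a bounded family over a ball $S$ on which the bounds are uniform. We take an arbitrary point of $S$ as origin and put $Y=X'_0$. The constants $C$ below are locally uniform in this choice.

Let $\nabla$ be the Chern connection on $\X'$. The Lie derivatives $L_w=\iota_w\nabla+\nabla\iota_w$ along $w=v_i,\vbar_i$ act on relative $\LL$-valued forms. If $v_i=\dl_i+v_i^\alpha\dl_\alpha$, then $L_{v_i}dz^\alpha=dv_i^\alpha$ and $L_{v_i}d\bar z^\beta=0$. Hence
\begin{equation}\label{eq:type}
L_{v_i}-A_i\cup\quad\text{and}\quad L_{\vbar_i}-A_{\ibar}\cup\quad\text{preserve types}.
\end{equation}

By (B1), $\rho$ stays bounded along the horizontal lift of a segment, so the lift exists over the whole segment. Lifting the segments $t\mapsto ts$ gives a diffeomorphism $\Phi:S\times Y\to\X'$ over $S$. Parallel transport along the lifts identifies $\Phi^*\LL$ unitarily with the pull-back of $\LL|_Y$. In this way we regard objects on $X'_s$ as objects on $Y$.

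\begin{lemma}\label{gauge}
\begin{itemize}
\item[(i)] The connection $\Phi^*\nabla$ is the pull-back of the connection on $Y$ plus the form
$$
\theta=a_{i\jbar}\,(s^id\sbar^j-\sbar^jds^i),\qquad a_{i\jbar}(s,y)=\int_0^1t\,\varphi_{i\jbar}(\Phi(ts,y))\,dt .
$$
In particular $d$, $\omega_s$ and $Q$ do not depend on $s$.
\item[(ii)] The $L^2$-norms of the fibers are uniformly equivalent, so $V$ and $Z$ do not depend on $s$. Moreover $\|\pi_s-\pi_0\|\le C|s|$, and for $\alpha\in\operatorname{Im}\pi_0$ we have in $V$
$$
(1-\pi_0)\pi_s\alpha=s^iA_i\cup\alpha+\sbar^iA_{\ibar}\cup\alpha+o(|s|).
$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\theta$ be the difference of the two connections and $w$ the radial vector field of $S$. By construction $\Phi_*w=s^iv_i+\sbar^i\vbar_i$, $\theta(w)=0$, and $\theta$ restricts to zero on $\{0\}\times Y$. Thus
$$
L_w\theta=\iota_wd\theta=\iota_w\Phi^*\Theta=\varphi_{i\jbar}\,(s^id\sbar^j-\sbar^jds^i).
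$$
Integration along the dilations $(s,y)\mapsto(ts,y)$ gives the formula. The form $\theta$ vanishes on the fibers, so the fiberwise connection and its curvature are constant.

(ii) Along the ray $t\xi$, the derivative in $t$ is the Lie derivative along $v_\xi+\vbar_\xi$. By \eqref{eq:type}, the derivative of each type projection is its commutator with $A_\xi\cup+A_{\bar\xi}\cup$. By (B2) this is pointwise bounded by $C|\xi|$. The same bound follows for the derivative of the complex structure and, as $\omega_s$ is constant, for that of the Riemannian metric. Gronwall's lemma gives the equivalence of the metrics and the pointwise estimate $|\pi_s-\pi_0|\le C|s|$. The expansion holds at each point of $Y$, and therefore in $V$ by dominated convergence.
\end{proof}

\begin{lemma}\label{unif}
Assume (G). After shrinking $S$ we have
\begin{equation}\label{eq:unif}
\|\alpha-P_s\alpha\|\le C\,\|\alpha-\pi_s\alpha\|\qquad\text{for all }\alpha\in Z,\ s\in S .
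\end{equation}
\end{lemma}

\begin{proof}
In case (c) this is Lemma \ref{gap}. By \eqref{eq:BKN}, $\Box_{\dbar}\ge1$ on $(p,q+1)$-forms. For $q=0$ this implies (c) with $\delta=1$.

In case (b), $\dbar$ has closed range in bidegree $(p,q)$ by finite dimensionality, and in bidegree $(p,q+1)$ because $\Box_{\dbar}\geq1$ there. So $\Harm_s\cong H^{p,q}_{(2)}(X'_s,\LL)$, and Lemma \ref{gap} applies on $Y$ for some $\delta$. Put $Z_1=Z\cap\ker P_0$. Then $1-\pi_0$ is bounded below on $Z_1$. By Lemma \ref{gauge} so is $1-\pi_s$, uniformly for small $s$. Hence $Z_1\cap\Harm_s=0$, and counting dimensions gives $Z=\Harm_s\oplus Z_1$. For $\alpha=e+z$ in this decomposition,
$$
\|\alpha-P_s\alpha\|\le C\|z\|\le C\|(1-\pi_s)z\|=C\|(1-\pi_s)\alpha\| .\qedhere
$$
\end{proof}

Estimate \eqref{eq:unif} is a statement about each single fiber, so it persists when the origin is moved.

\subsection{Families of logarithmic pairs}
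Here we derive Theorem \ref{log} and Corollary \ref{cor} from Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{log}]
For the metric in (P2), $v_\xi$ is the shortest lift of $\xi$, and its squared length is $\varphi_{\xi\bar\xi}+C|\xi|^2$. The coordinate lift has bounded length, so $v_\xi$ and $\varphi_{i\jbar}$ are bounded. The function $\rho=\sum\log\ell_\nu$ has bounded differential. Together with (P3) this shows that the family is bounded. Proposition \ref{dolb} gives case (b) of (G).

By Grauert's theorem $E^p$ is locally free and commutes with base change. A local section is represented by a smooth Dolbeault form $\Psi$ on $\X$. Since $v_j$ has bounded coefficients, $\Psi$ satisfies the conditions of Definition \ref{def:hol}. So Theorem \ref{main} gives the curvature.

Suppose now that each derivative of $u$ is bounded in the quasi-coordinate charts (see \cite[\S3.2]{Na20}). The same then holds for the coefficients of $\omega$ and $v_i$. By differentiable dependence for ordinary differential equations it holds for $\Phi$, for small $s$ and uniformly in the chart. Thus $s\mapsto\pi_s$ is smooth in operator norm. In these charts, and in a holomorphic frame of $\LL$ on $\X$, each derivative of $\log h$ and of the coefficients of $\Psi$ is bounded by a multiple of a power of $\prod\ell_\nu$. So each $s$-derivative of the transported form $\Psi_s$ is pointwise bounded by $C\,\Phi^*\prod\|\sigma_\nu\|^{\tau_\nu}\ell_\nu^N$ for some $N$. This function has bounded fiberwise $L^2$-norm, so $s\mapsto\Psi_s\in V$ is smooth.

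Let $T_s$ be the restriction of $1-\pi_s$ to $Z_1$. It is bounded below, so it has the smooth left inverse $K_s=(T_s^*T_s)^{-1}T_s^*$. For $e\in\Harm_0$, the form $e-K_s(1-\pi_s)e$ is the $\Harm_s$-component of $e$ in $Z=\Harm_s\oplus Z_1$. This gives a smooth frame of $\Harm_s$. Hence the $Q$-orthogonal projection $P_s$ is smooth, and so is $\|\psi_s\|^2=Q(P_s\Psi_s,\Psi_s)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $w$ be a smooth lift of $\xi$ to $T_\X(-\log\DD)$. The vertical field $b=v_\xi-w$ is bounded. For a smooth $\dbar$-closed logarithmic form $\Psi$ on a fiber we have $A_\xi\cup\Psi-\dbar w\cup\Psi=\dbar(\iota_b\Psi)$. As $A_\xi\cup$ is bounded and commutes with $\dbar$, it induces $\kappa_\xi$ on $L^2$-cohomology. So $\kappa_\xi\psi$ is the harmonic part of $A_\xi\cup\psi$.

The derivation $A_\xi\cup$ kills forms of top degree, so $Q(A_\xi\cup\alpha,\beta)=-Q(\alpha,A_{\bar\xi}\cup\beta)$. By \eqref{eq:HR}, the harmonic part of $A_{\bar\xi}\cup\psi$ is therefore $\kappa_\xi^*\psi$. The nonharmonic parts contribute nonnegatively to \eqref{eq:R}, which proves \eqref{eq:higgs}.

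For $p=n$ the third term of \eqref{eq:R} is absent and the second is Nakano semipositive. The first is Nakano (semi-)positive if $\omega$ is (semi-)positive. For a quotient as in the statement, a vector $\psi$ orthogonal to the kernel has $\kappa_\xi^*\psi=0$, and curvature increases in quotients.
\end{proof}

\section{Families of log-canonically polarized pairs: hyperbolicity of the base}

Equip $\LL=K_{\X/S}$ with the metric induced by the complete K\"ahler-Einstein metrics $\operatorname{Ric}\omega_s=-\omega_s$. We use the following facts from \cite{Sch98} and \cite[\S\S3.5, 4]{Na20}. This metric is of Poincar\'e type, its curvature $\omega$ is semipositive, and $A_\xi$ is the harmonic representative of the Kodaira-Spencer class. The Weil-Petersson norm is $\|\xi\|_{WP}^2=\int|A_\xi|^2dV$. By Lemma \ref{gauge} and dominated convergence the volume is constant and this norm is continuous. The idea of combining the iterated Kodaira-Spencer maps into one negatively curved metric is taken from \cite{Sch12,TY15,BPW22}.

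\begin{proof}[Proof of Theorem \ref{hyp}]
Pulling back the family, we may assume that $S$ is the unit disc. Write $\kappa=\kappa_{\dl/\dl s}$. Theorem \ref{log} applies to all $E^k$ on the complement $U$ of a discrete set. Let $\lambda_0$ be the trace map on $E^0=R^nf_*K_{\X/S}$. Then $\lambda_k=\lambda_0\circ\kappa^k$ is a holomorphic section of $(E^k)^*$ over $U$. Write $\lambda_k=\ip{\cdot}{e_k}$, so that $e_{k+1}=\kappa^*e_k$, and put $N_k=\|e_k\|^2/\mathrm{Vol}$.

Up to unimodular constants, $e_0$ is the volume form and $A_{\sbar}\cup e_0$ is the conjugate Hodge dual of $A_s$, which is harmonic. Hence
$$
N_0=1,\qquad N_1=\|\dl/\dl s\|^2_{WP}/\mathrm{Vol},\qquad N_{n+1}=0 .
$$
By (P3) the $N_k$ are bounded near every point of the disc. We may assume $N_1\not\equiv0$.

Let $k\geq 1$ and $N_k\neq0$. From $\|e_k\|^2=\ip{\kappa e_k}{e_{k-1}}$ we get $\|\kappa e_k\|\ge\|e_k\|^2/\|e_{k-1}\|$. Dualizing reverses the sign of the curvature, so \eqref{eq:higgs} gives
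\begin{equation}\label{eq:N}
\dl_s\dl_{\sbar}\log N_k\ge\frac{R_{s\sbar}(e_k,e_k)}{\|e_k\|^2}\ge\frac{N_k}{N_{k-1}}-\frac{N_{k+1}}{N_k}.
\end{equation}
Put $c_k=n(n-1)\cdots(n-k+1)$, $c_0=1$, and $F=\max_{1\le k\le n}(N_k/c_k)^{1/k}$. Then $N_j\le c_jF^j$ for $0\le j\le n+1$. At a point where $F>0$ and the maximum is attained by $k$, the right side of \eqref{eq:N} is at least $(c_k/c_{k-1}-c_{k+1}/c_k)F=F$. Therefore
$$
\dl_s\dl_{\sbar}\log F\ge F/n
$$
in the sense of distributions, outside a closed countable set. Since $F$ is locally bounded, $\log F$ extends subharmonically and the inequality holds on the disc. The Ahlfors-Schwarz lemma \cite[3.2]{De97} then gives $F\le2n(1-|s|^2)^{-2}$. As $N_1\le nF$ on $U$, the estimate follows by continuity.

For an effectively parameterized family the Weil-Petersson metric is continuous and positive definite. The estimate bounds the Kobayashi pseudodistance below by a positive multiple of its distance function.
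\end{proof}

\section{The case of other complete metrics}

Theorem \ref{main} applies to singularities that are neither of Poincar\'e type nor analytic in the generalized sense of \cite{CGP22}. For instance, let $\DD=\{z^1=0\}$ be smooth, let $h_0$ be positively curved, and put $h=h_0\exp(\varepsilon\sqrt\ell)$ with $\varepsilon>0$ small. Near a point where $\ell=\ell_0$ is large, replace $z^1$ by the quasi-coordinate $\ell_0^{-3/4}\log z^1$. In these charts $\omega$ is uniformly equivalent to the Euclidean metric and has bounded first derivatives. So the family is bounded, with $\rho=\ell^{1/4}$, and \eqref{eq:R} gives the curvature of the resulting metric on $f_*(K_{\X/S}\otimes\LL)$.

Completeness alone is not sufficient, even when every term of the formula is finite.

\begin{proposition}
There is a family with $n=p=1$ that satisfies (B1), $A_s=0$ and $\omega>0$, and a holomorphic section $\psi$ with $\int\varphi_{s\sbar}|\psi|^2dV<\infty$, for which \eqref{eq:main} fails.
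\end{proposition}

\begin{proof}
Choose a smooth function $u$ on $(0,\infty)$ with $u''>0$, such that $u''=(x\log x)^{-2}$ near $0$, $u''=x^{-2}$ near $\infty$, and $u'(\infty)=1$. Then $u(0^+)$ is finite, while $r(x)=\int_1^x\sqrt{u''}$ diverges at both ends. Put $x=z+\bar z-|s|^2$ and
$$
\X'=\{(z,s)\in(\C/2\pi\mi\mathbb Z)\times\C: x>0\},\qquad h=e^{-u(x)-|s|^2}.
$$
One computes $v=\dl_s+\sbar\,\dl_z$, $v(x)=0$, $A_s=0$ and $\varphi_{s\sbar}=1-u'>0$. So (B1) holds with $\rho=\sqrt{1+r^2}$. For $\psi=dz$ there is a constant $c>0$ with
$$
\|\psi\|^2=c\,e^{-|s|^2}\int_0^\infty e^{-u}dx,\qquad R_{s\sbar}(\psi,\psi)=\|\psi\|^2-c\,e^{-|s|^2-u(0^+)} .
$$
At $s=0$ we get $\dl_s\dl_{\sbar}\|\psi\|^2=-\|\psi\|^2<-R_{s\sbar}(\psi,\psi)$. The strict inequality between the outer terms persists nearby and contradicts \eqref{eq:main}.
\end{proof}

\section{Computation of the curvature}

We now prove Theorem \ref{main}. We work in the trivialization of Section \ref{transport} and assume \eqref{eq:unif}.

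\subsection{Variation of the harmonic projection}

\begin{proposition}\label{varP}
On each fiber there are unique operators $B_i,B_{\ibar}:V\to Z\cap\ker P$ with
$$
(1-\pi)B_i\alpha=A_i\cup P\alpha,\qquad(1-\pi)B_{\ibar}\alpha=A_{\ibar}\cup P\alpha ,
$$
and they are uniformly bounded. Put $M_s=s^iB_i+\sbar^iB_{\ibar}$, with the operators of the fiber $Y$. For $\alpha,\beta\in V$ we have:
\begin{itemize}
\item[(i)] $\|P_s-P_0\|\le C|s|$ and $(1-P_0)P_s\alpha=M_s\alpha+o(|s|)$.
\item[(ii)] $Q((P_s-P_0)\alpha,\beta)=Q(M_s\alpha,\beta)+Q(\alpha,M_s\beta)+o(|s|)$.
\item[(iii)] If $e_s\in\Harm_s$ tends to $e_0$ as $s\to0$, then $B_ie_s\to B_ie_0$ and $B_{\ibar}e_s\to B_{\ibar}e_0$. Here the operators applied to $e_s$ are those of $X'_s$.
\end{itemize}
\end{proposition}

\begin{proof}
For $e\in\Harm_s$, \eqref{eq:unif} gives $\|e-P_0e\|\le C\|(\pi_s-\pi_0)e\|$. So $\|(1-P_0)P_s\|\le C|s|$, and in the same way $\|(1-P_s)P_0\|\le C|s|$. The $Q$-adjoint $P_0(1-P_s)$ of the latter operator obeys the same bound. Since $P_s-P_0=(1-P_0)P_s-P_0(1-P_s)$, the estimate in (i) follows.

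The form $z_s=(1-P_0)P_s\alpha$ lies in $Z_1=Z\cap\ker P_0$. By Lemma \ref{gauge},
$$
(1-\pi_0)z_s=(1-\pi_0)(\pi_s-\pi_0)P_s\alpha=s^iA_i\cup P_0\alpha+\sbar^iA_{\ibar}\cup P_0\alpha+o(|s|).
$$
By \eqref{eq:unif}, $1-\pi_0$ maps $Z_1$ isomorphically onto a closed complex subspace of $V$. Letting $s\to0$ along all rays, we see that this subspace contains $A_i\cup P_0\alpha$ and $A_{\ibar}\cup P_0\alpha$. This gives the existence, uniqueness and boundedness of $B_i,B_{\ibar}$, as well as the expansion in (i).

For (ii) we write
$$
P_s-P_0=(1-P_0)P_s+P_0P_s(1-P_0)-P_0(1-P_s)P_0 .
$$
The second summand is the $Q$-adjoint of $(1-P_0)P_sP_0$. The third is the product of $P_0(1-P_s)$ and $(1-P_s)P_0$, hence $O(|s|^2)$. So (ii) follows from (i).

For (iii) put $y_s=B_ie_s\in Z$. These forms are bounded, so $P_0y_s=(P_0-P_s)y_s\to0$. Also $(1-\pi_0)y_s=A_i\cup e_s+O(|s|)$, which tends to $(1-\pi_0)y_0$ by (B2) and dominated convergence. Now apply \eqref{eq:unif} on $Y$ to $y_s-y_0$. The proof for $B_{\ibar}$ is identical.
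\end{proof}

Let $\psi\in\Harm_s$. The closed forms $B_\xi\psi$ and $B_{\bar\xi}\psi$ each have at most two components, and their $(p,q)$-components are orthogonal to $\Harm_s$. Lemma \ref{spec} gives the assertions on the spectral measure of $A_{\bar\xi}\cup\psi$. Combined with \eqref{eq:HR}, it also gives
\begin{align*}
Q(B_\xi\psi,B_\xi\psi)&=-\ip{(\Box+1)^{-1}(A_\xi\cup\psi)}{A_\xi\cup\psi},\\
Q(B_{\bar\xi}\psi,B_{\bar\xi}\psi)&=\ip{(\Box-1)^{-1}(A_{\bar\xi}\cup\psi)}{A_{\bar\xi}\cup\psi}.
\end{align*}
Consequently
\begin{equation}\label{eq:RQ}
R_{\xi\bar\xi}(\psi,\psi)=Q(\varphi_{\xi\bar\xi}\psi,\psi)-Q(B_\xi\psi,B_\xi\psi)+Q(B_{\bar\xi}\psi,B_{\bar\xi}\psi).
\end{equation}

\subsection{Lie derivatives of holomorphic sections}
From now on we restrict the family to a disc in a complex line through the origin. We write $v,\varphi,a,B',B''$ for $v_1,\varphi_{1\bar1},a_{1\bar1},B_1,B_{\bar1}$. Let $\psi=P\Psi$ be a holomorphic section. A \emph{test form} is a smooth relative $\LL$-valued $n$-form whose support is proper over the disc.

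\begin{lemma}\label{weak}
For a test form $\gamma$ the function $Q(\psi,\gamma)$ is continuous, and in the sense of distributions
$$
\dl_{\sbar}\,Q(\psi,\gamma)=Q(B''\psi,\gamma)+Q(\psi,L_v\gamma).
$$
\end{lemma}

\begin{proof}
As $s\to0$, the forms $\Psi_s$ are bounded in $V$ and converge locally uniformly, hence weakly. The forms $P_s\gamma_s$ converge in norm. So $Q(\psi,\gamma)=Q(\Psi,P\gamma)$ is continuous at the origin, which is arbitrary.

Let $\chi$ be a compactly supported smooth function on $\mathbb R$ with $\chi=1$ near $0$. Put $\chi_j=\chi(\rho/j)$, and let $\Psi_j$ be the test form $\chi_j\Psi$. Any test form satisfies $\|\gamma_s-\gamma_0\|\le C|s|$ and $\gamma_s=\gamma_0+sL_v\gamma+\sbar L_{\vbar}\gamma+o(|s|)$. By Proposition \ref{varP}, applied at every point, $Q(P\Psi_j,\gamma)$ is locally Lipschitz and differentiable, with
$$
\dl_{\sbar}Q(P\Psi_j,\gamma)=Q(PL_{\vbar}\Psi_j,\gamma)+Q(P\Psi_j,L_v\gamma)+Q(B''\Psi_j,\gamma)+Q(\Psi_j,B'\gamma).
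$$
Since $\dbar\Psi=0$, Cartan's formula gives $\pi L_{\vbar}\Psi=\dbar(\iota_{\vbar}\Psi)$ on the fibers. As $P$ kills $\dbar(\chi_j\iota_{\vbar}\Psi)$, we obtain
$$
PL_{\vbar}\Psi_j=P\big(\vbar(\chi_j)\Psi-\dbar\chi_j\wedge\iota_{\vbar}\Psi\big).
$$
By (B1) this has norm $O(1/j)$. The other terms converge boundedly as $j\to\infty$, and $B''\Psi=B''\psi$.

It remains to show that $Q(\Psi,B'\gamma)=0$. Put $\mu=\pi B'\gamma$. The form $B'\gamma$ has no component of type $(p+1,q-1)$, so $\dbar^*\mu=0$ by \eqref{eq:Z}. Also $\mu\perp\Harm$. Hence $\mu$ is orthogonal to $\ker\dbar=\Harm\oplus\overline{\operatorname{Im}\dbar}$, and $Q(\Psi,B'\gamma)=\ip{\Psi}{\mu}=0$.
\end{proof}

The next step produces the geodesic curvature term. To avoid derivatives of $\varphi$, we move them onto the test form by means of the operator $d\,(\omega_0\wedge)^{-1}d$, which is familiar from Rumin's complex \cite{Ru94}.

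\begin{lemma}\label{key}
For $\beta\in\Harm_0$ the function $G_\beta(s)=Q(\psi_s,\beta)$ is continuous, and in the sense of distributions
\begin{equation}\label{eq:key}
\dl_{\sbar}G_\beta=Q(B''\psi_s,\beta)-s\,Q(a\psi_s,\beta).
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ be a smooth primitive $n$-form on $Y$ with compact support, viewed as a test form independent of $s$. On $S\times Y$ write $v=\dl_s+w$, with $w$ a complex vertical vector field, and put $k=\theta(v)=-\sbar a$. By Lemma \ref{gauge},
$$
L_v\gamma=k\gamma+d\,\iota_w\gamma+\iota_wd\gamma .
$$
The contraction of $v$ with $\Phi^*\Theta=-\mi\omega_0+d\theta$ vanishes on the fibers, so $\iota_w\omega_0=\mi\,dk$ there. By \eqref{eq:prim} on $Y$, we have $d\gamma=\omega_0\wedge\eta$ with $\eta=\mi(\dbar^*-\dl^*)\gamma$. Therefore
$$
\iota_wd\gamma=\mi\,d(k\eta)-\mi k\,d\eta+\omega_0\wedge\iota_w\eta .
$$
The form $\psi_s$ is closed and primitive. So it is $Q$-orthogonal to $d\,\iota_w\gamma$, to $d(k\eta)$ and to multiples of $\omega_0$. As $a$ is real, we get
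$$
Q(\psi_s,L_v\gamma)=-s\,Q\big(a\psi_s,\ \gamma+d(\dbar^*-\dl^*)\gamma\big).
$$
By essential self-adjointness on $Y$ there are smooth compactly supported forms $\gamma_j\to\beta$ in $W^2$. After projecting we may take them primitive. Then $d(\dbar^*-\dl^*)\gamma_j\to0$ in $L^2$, since $\beta$ is harmonic. By (B2) the function $a$ is bounded. So all terms of Lemma \ref{weak} for $\gamma_j$ converge locally uniformly in $s$, and the limit is \eqref{eq:key}.
\end{proof}

\subsection{Main part of the computation}
We begin with the first order variation.

\begin{proposition}\label{first}
We have $\|\psi_s-\psi_0\|\le C|s|$, and there is $D\psi\in\Harm_0$ with
$$
\psi_s=\psi_0+s\,(D\psi+B'\psi_0)+\sbar\,B''\psi_0+o(|s|)\quad\text{in }V .
$$
\end{proposition}

\begin{proof}
Since $P_sB''\psi_s=0$, the first term on the right of \eqref{eq:key} equals $Q(B''\psi_s,(P_0-P_s)\beta)$. Hence
\begin{equation}\label{eq:small}
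|\dl_{\sbar}G_\beta|\le C|s|\,\|\beta\| .
\end{equation}
On a disc of fixed radius, $G_\beta$ is the Cauchy transform of $\dl_{\sbar}G_\beta$ plus a holomorphic function bounded by $C\|\beta\|$. Insert
$$
\frac1{s-\zeta}=-\frac1\zeta-\frac s{\zeta^2}+\frac{s^2}{\zeta^2(s-\zeta)}
$$
into the Cauchy transform. By \eqref{eq:small} we find, for small $s$,
$$
|G_\beta(s)-G_\beta(0)-s\,c(\beta)|\le C|s|^2\log(1/|s|)\,\|\beta\| ,
$$
where $c$ is an antilinear functional on $\Harm_0$ of norm at most $C$. Write $c(\beta)=\ip{D\psi}{\beta}$. As $G_\beta(s)=\ip{P_0\psi_s}{\beta}$, this says
$$
P_0\psi_s=\psi_0+sD\psi+O\big(|s|^2\log(1/|s|)\big).
$$
Moreover $(1-P_0)\psi_s=(1-P_0)P_s\psi_s$ has norm at most $C|s|$. This proves the first claim. It follows that $(1-P_0)\psi_s=(1-P_0)P_s\psi_0+O(|s|^2)$, and Proposition \ref{varP}(i) gives the expansion.
\end{proof}

The images of $B'$ and $B''$ are $Q$-orthogonal to $\Harm_0$, and $\ip{\psi_s}{\psi'_s}=Q(\psi_s,\psi'_s)$. So Proposition \ref{first} gives the first identity in \eqref{eq:main}.

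For the second order variation, put $H(s)=Q(\psi_s,\psi_s)$ and let $\mathcal M_r$ denote the mean over the circle $|s|=r$.

\begin{proposition}\label{second}
For small $r$ we have $|\mathcal M_rH-H(0)|\le Cr^2$, and
$$
\lim_{r\to0}r^{-2}\big(\mathcal M_rH-H(0)\big)=\|D\psi\|^2-R_{s\sbar}(\psi_0,\psi_0).
$$
\end{proposition}

\begin{proof}
Put $G=G_{\psi_0}$, $q'=Q(B'\psi_0,B'\psi_0)$ and $q''=Q(B''\psi_0,B''\psi_0)$. Since $Q$ does not depend on $s$,
$$
H(s)-H(0)=2\operatorname{Re}\big(G(s)-G(0)\big)+Q(\psi_s-\psi_0,\psi_s-\psi_0).
$$
By Proposition \ref{first}, the mean of the last term is bounded by $Cr^2$ and equals
$$
r^2\big(\|D\psi\|^2+q'+q''\big)+o(r^2).
$$
For the first term we use the Cauchy-Pompeiu formula
$$
\mathcal M_rG-G(0)=\frac1\pi\int_{|s|<r}\frac{\dl_{\sbar}G}{s}\,d\lambda(s),
$$
where $d\lambda$ is Lebesgue measure. By \eqref{eq:small} this is bounded by $Cr^2$. In \eqref{eq:key} we may replace $Q(B''\psi_s,\psi_0)$ by $Q(B''\psi_s,\psi_0-\psi_s)$. Proposition \ref{varP}(iii) gives $B''\psi_s\to B''\psi_0$, and dominated convergence gives $a\psi_s\to\frac12\varphi\psi_0$. With Proposition \ref{first} we obtain
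$$
\dl_{\sbar}G=-s\Big(q''+\tfrac12Q(\varphi\psi_0,\psi_0)\Big)-\sbar\,Q(B''\psi_0,B'\psi_0)+o(|s|).
$$
The function $\sbar/s$ has integral zero over each disc centered at $0$. The limit in question is therefore
$$
\|D\psi\|^2+q'+q''-2q''-Q(\varphi\psi_0,\psi_0),
$$
and the claim follows from \eqref{eq:RQ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Return to the $m$-dimensional base. Propositions \ref{first} and \ref{second} hold at every point and in every unit direction $\xi$, with locally uniform constants. In particular $H=\|\psi\|^2$ is continuous and $\psi_s\to\psi_0$ in $V$. By Proposition \ref{varP}(iii) and \eqref{eq:RQ}, the function $R_{\xi\bar\xi}(\psi,\psi)$ is continuous. As $r\to0$, the functions
$$
s\longmapsto\frac1{2\pi r^2}\int_0^{2\pi}\big(H(s+re^{\mi\vartheta}\xi)-H(s)\big)\,d\vartheta
$$
converge to $\dl_\xi\dl_{\bar\xi}H$ as distributions. By Proposition \ref{second} they also converge, pointwise and locally boundedly, to $\|D_\xi\psi\|^2-R_{\xi\bar\xi}(\psi,\psi)$. This proves \eqref{eq:main}. The Laplacian of $H$ is then locally bounded, so $H$ is of class $C^1$. By polarization so is $\ip{\psi}{\psi'}$.

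If $\psi^1,\dots,\psi^r$ is a frame, the first identity in \eqref{eq:main} shows that $D$ is the $(1,0)$-part of the Chern connection. The curvature tensor is $\ip{D_i\psi^k}{D_j\psi^l}-\dl_i\dl_{\jbar}\ip{\psi^k}{\psi^l}$. Polarizing the second identity in $\xi$ and $\psi$ shows that it equals $R_{i\jbar}(\psi^k,\psi^l)$.
\end{proof}

\begin{thebibliography}{BPW22}

\bibitem[Be11]{Be11} B.~Berndtsson, \emph{Strict and non strict positivity of direct image bundles}, Math. Z. 269 (2011), 1201--1218.

\bibitem[BPW22]{BPW22} B.~Berndtsson, M.~P\u{a}un, X.~Wang, \emph{Algebraic fiber spaces and curvature of higher direct images}, J. Inst. Math. Jussieu 21 (2022); arXiv:1704.02279.

\bibitem[CGP22]{CGP22} J.~Cao, H.~Guenancia, M.~P\u{a}un, \emph{Curvature formula for direct images of twisted relative canonical bundles endowed with a singular metric}, Ann. Fac. Sci. Toulouse Math. 31 (2022); arXiv:2102.02744.

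\bibitem[Ch73]{Ch73} P.~Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. 12 (1973), 401--414.

\bibitem[CS24]{CS24} Y.-J.~Choi, G.~Schumacher, \emph{Curvature of higher direct images of sheaves of twisted holomorphic forms}, arXiv:2407.04298.

\bibitem[De97]{De97} J.-P.~Demailly, \emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, Proc. Sympos. Pure Math. 62, Part 2 (1997), 285--360.

\bibitem[De12]{De12} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[FU07]{FU07} T.~Foth, A.~Uribe, \emph{The manifold of compatible almost complex structures and geometric quantization}, Comm. Math. Phys. 274 (2007), 357--379.

\bibitem[Fu92]{Fu92} A.~Fujiki, \emph{An $L^2$ Dolbeault lemma and its applications}, Publ. Res. Inst. Math. Sci. 28 (1992), 845--884.

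\bibitem[MM07]{MM07} X.~Ma, G.~Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Birkh\"auser, 2007.

\bibitem[Na20]{Na20} P.~Naumann, \emph{Positivity of direct images with a Poincar\'e type twist}, arXiv:2005.01500.

\bibitem[Na21]{Na21} P.~Naumann, \emph{Curvature of higher direct images}, Ann. Fac. Sci. Toulouse Math. 30 (2021); arXiv:1611.09117.

\bibitem[Ru94]{Ru94} M.~Rumin, \emph{Formes diff\'erentielles sur les vari\'et\'es de contact}, J. Differential Geom. 39 (1994), 281--330.

\bibitem[Sch98]{Sch98} G.~Schumacher, \emph{Moduli of framed manifolds}, Invent. Math. 134 (1998), 229--249.

\bibitem[Sch12]{Sch12} G.~Schumacher, \emph{Positivity of relative canonical bundles and applications}, Invent. Math. 190 (2012), 1--56.

\bibitem[SZ23]{SZ23} J.~Shentu, C.~Zhao, \emph{Hyperbolicity of the base of an admissible family of log canonical stable minimal models}, arXiv:2302.09828.

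\bibitem[TY15]{TY15} W.-K.~To, S.-K.~Yeung, \emph{Finsler metrics and Kobayashi hyperbolicity of the moduli spaces of canonically polarized manifolds}, Ann. of Math. 181 (2015), 547--586.

\bibitem[Up23]{Up23} P.~Upadrashta, \emph{Direct images and Hilbert fields}, arXiv:2302.04826.

\bibitem[Wan15]{Wan15} X.~Wang, \emph{A curvature formula associated to a family of pseudoconvex domains}, arXiv:1508.00242.

\bibitem[Wat26]{Wat26} Y.~Watanabe, \emph{Positivity of higher direct images for pseudo-effective line bundles}, arXiv:2611.40494.

\bibitem[WW18]{WW18} C.~Wei, L.~Wu, \emph{Hyperbolicity for log smooth families with maximal variation}, arXiv:1811.07466.

\bibitem[Zu79]{Zu79} S.~Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. 109 (1979), 415--476.

\end{thebibliography}

\end{document}
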